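# Arithmetic cobordism: the regulator sequence, products, and an integral Conner–Floyd theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify Rodriguez's weak arithmetic cobordism with a refinement of the motivic spectrum MGL by Green currents. This determines integrally which currents vanish in arithmetic cobordism, and computes its coefficient ring. It also gives an arithmetic cobordism ring with pull-backs along all morphisms. The Gillet–Soulé arithmetic K-ring is recovered from this ring without denominators.

## 1. Results

Let $k$ be a number field. A *variety* is a smooth projective $k$-scheme; components are treated separately. The manifold $X(\mathbb C)$ is taken over all embeddings of $k$, and metrics are invariant under the conjugation $F_\infty$.

We use real $(p,p)$-forms and currents on which $F_\infty^*=(-1)^p$. Write $\tilde A^p$ and $\tilde D^p$ for forms and currents modulo $\operatorname{im}\partial+\operatorname{im}\bar\partial$. Write $\mathcal Z^p$ for closed forms and $\mathcal H^p$ for their cohomology classes. The sequence
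$$0\to\mathcal H^{p-1}\to\tilde A^{p-1}\xrightarrow{dd^c}\mathcal Z^p\to\mathcal H^p\to0$$
is exact, as is its analogue for currents.

Let $\mathbb L$ be the Lazard ring, $F=\sum a_{ij}u^iv^j$ the universal formal group law, and $e(u)$ its exponential. Let $\operatorname{Td}$ be the multiplicative characteristic form of $u/e(u)$. A subscript $\mathbb L$ means $\otimes\,\mathbb L$. The spaces $\tilde A^{q-1}\otimes\mathbb L_i$, $\tilde D^{q-1}\otimes\mathbb L_i$ and $\mathcal Z^q\otimes\mathbb L_i$ have cohomological degree $q-i$. Homological degree is $\dim X$ minus cohomological degree.

**Previous results.** Rodriguez [R] defined the weak arithmetic cobordism group $\check\Omega_*(X)$. We recall the definition in §2, with one necessary correction. His main theorem is the exact sequence
$$\tilde D_{\mathbb L}(X)\xrightarrow{a}\check\Omega_*(X)\xrightarrow{\zeta}\Omega_*(X)\to0,$$
where $\Omega_*$ is Levine–Morel cobordism. He determined $\ker a$ only for $X=\operatorname{Spec}k$, in degree $-1$, rationally, and he defined a ring structure only for $X=\operatorname{Spec}k$. He announced an extension of the sequence to the left, a comparison with Chow groups, and a *rational* comparison with K-theory. I know of no proofs of these announcements.

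Without metrics, $\Omega^*\cong\mathrm{MGL}^{2*,*}$ is due to Levine [Le], using the Hopkins–Morel–Hoyois theorem [Ho1]. The Conner–Floyd isomorphism is in [LM, PPR2]. Holmstrom and Scholbach [HoS] represent motivically the classes of zero curvature in arithmetic K-theory and in rational arithmetic Chow groups. Hodge filtered cobordism [HoQ, HaQ] refines $MU$ rather than MGL.

**New results.** The splitting $\mathrm{MGL}_{\mathbb Q}\simeq H\mathbb Q\otimes\mathbb L$ and Beilinson's regulator give
$$\rho:\mathrm{MGL}^{2*-1,*}(X)\to \mathrm{CH}^*(X,1)\otimes\mathbb L_{\mathbb Q}\to\mathcal H_{\mathbb L}(X)\subset\tilde A_{\mathbb L}(X).$$
It is normalized so that a unit $c$ goes to $\pm\log|c|^2$.

**Theorem A.** *For every variety $X$, the following sequence is exact:*
$$\mathrm{MGL}^{2*-1,*}(X)\xrightarrow{\operatorname{Td}(T_X)\rho}\tilde D_{\mathbb L}(X)\xrightarrow{a}\check\Omega_*(X)\xrightarrow{\zeta}\Omega_*(X)\to0 .$$
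*In particular $\check\Omega_*(k)$ is the split square-zero extension of $\mathbb L$ with*
$$\check\Omega_n(k)=\mathbb L_n\oplus\Big(\mathbb L_{n+1}\otimes\big(\mathbb R^{r_1+r_2}/\log|k^\times|^2\big)\Big).$$

**Theorem B.** *There are commutative graded $\mathbb L$-algebras $\hat\Omega^*(X)$, contravariant for all morphisms of varieties, with these properties.*

1. *There is a natural exact sequence $\mathrm{MGL}^{2*-1,*}\xrightarrow{\rho}\tilde A_{\mathbb L}\xrightarrow{a}\hat\Omega^*\xrightarrow{\zeta}\Omega^*\to0$ and a curvature map $\omega:\hat\Omega^*\to\mathcal Z_{\mathbb L}$ with $\omega a=dd^c$. Both $\zeta$ and $\omega$ are ring homomorphisms.*
2. *Hermitian line bundles have natural classes $\hat c_1(\bar L)\in\hat\Omega^1(X)$ obeying the formal group law $F$.*
3. *$\check\Omega_*(X)$ is an $\hat\Omega^*(X)$-module, the projection formula holds, and $\hat c_1(\bar L)$ acts as Rodriguez's Chern operator.*
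4. *For any metric on $X$, the map $u\mapsto u\cdot[\bar X]$ identifies $\hat\Omega^*(X)$ with the classes of smooth curvature in $\check\Omega_*(X)$.*

Let $\mathbb Z_a$ and $\mathbb Z_m$ denote $\mathbb Z$ with the laws $u+v$ and $u+v-uv$. Let $\hat K_0$ be the Gillet–Soulé ring [GS2]. Let $\check K_0$ and $\check{\mathrm{CH}}$ be the weak groups of [R, §2], in which arbitrary currents are allowed.

**Theorem C.** *There are isomorphisms*
$$\check\Omega_*(X)\otimes_{\mathbb L}\mathbb Z_a\cong\check{\mathrm{CH}}_*(X),\qquad \check\Omega_*(X)\otimes_{\mathbb L}\mathbb Z_m\cong\check K_0(X),$$
*and an isomorphism of rings, compatible with all pull-backs,*
$$\hat\Omega^*(X)\otimes_{\mathbb L}\mathbb Z_m\cong\hat K_0(X).$$

Theorem A and the Chow comparison prove what was announced in [R]. Theorem B and the two integral K-theory isomorphisms go beyond it.

We construct a homotopy pullback in the manner of Hopkins–Singer [HS] and Bunke–Tamme [BT], and show that Rodriguez's relations hold in it. The resulting comparison map is shown to be bijective by an induction on supports modelled on [Le].

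## 2. The geometric group

For an exact sequence $\mathcal E:0\to\bar V'\to\bar V\to\bar V''\to0$ with arbitrary metrics, let $\widetilde{\operatorname{Td}}(\mathcal E)$ be the Bott–Chern class [GS2]. It is natural, vanishes on orthogonally split sequences, and satisfies
$$dd^c\widetilde{\operatorname{Td}}(\mathcal E)=\operatorname{Td}(\bar V)-\operatorname{Td}(\bar V')\operatorname{Td}(\bar V'').$$

Let $\bar Y$ be a variety with a Kähler metric. Let $s$ be a section of a hermitian line bundle $\bar L$, transverse to zero. Give its zero scheme $i:Z\to Y$, which may be empty, any Kähler metric. With $\mathcal E:0\to\bar T_Z\to i^*\bar T_Y\to i^*\bar L\to0$, put
$$g_s=\operatorname{Td}(\bar L)^{-1}\big(i_*\widetilde{\operatorname{Td}}(\mathcal E)-\operatorname{Td}(\bar T_Y)\log\|s\|^2\big).$$

We need a version with supports. Let $q:W\to X$ be a morphism from a projective, possibly singular, scheme to a variety. A *cycle* $[\bar Y;\bar{\mathbf L}]$ is an isometry class of a morphism $f:\bar Y\to W$ from a connected variety, together with an unordered list $\bar{\mathbf L}=(\bar L_1,\dots,\bar L_r)$ of hermitian line bundles on $Y$. Its degree is $\dim Y-r$. Put $e(\bar{\mathbf L})=\prod e(c_1(\bar L_j))$.

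**Definition.** $\check\Omega_*(W/X)$ is the direct sum of $\tilde D_{\mathbb L}(X)$ and the free $\mathbb L$-module on cycles, modulo the following relations.

* **(Dim)** $[\bar Y;\pi^*\bar M_1,\dots,\pi^*\bar M_r,\bar{\mathbf L}]=0$ if $\pi:Y\to S$ is a smooth morphism of varieties and $r>\dim S+1$.
* **(Sect)** $[\bar Y;\bar L,\bar{\mathbf L}]=[\bar Z;i^*\bar{\mathbf L}]+a\big((qf)_*(e(\bar{\mathbf L})g_s)\big)$.
* **(FGL)** $[\bar Y;\bar L\otimes\bar M,\bar{\mathbf L}]=\sum a_{ij}[\bar Y;\bar L^{(i)},\bar M^{(j)},\bar{\mathbf L}]$, where $\bar L^{(i)}$ means $i$ copies of $\bar L$.

Set $\check\Omega_*(X)=\check\Omega_*(X/X)$. Push-forward is composition on cycles and direct image on currents. The Chern operator of $\bar L$ appends $f^*\bar L$ to a cycle and multiplies currents by $e(c_1(\bar L))$. The curvature of a cycle is $(qf)_*(e(\bar{\mathbf L})\operatorname{Td}(\bar T_Y))$, and that of $a(g)$ is $dd^cg$.

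**Relation to [R].** Rodriguez's $\mathfrak g$ is $\operatorname{Td}^{-1}$, his $\hat{\mathbb L}\otimes\mathbb R$ is $\mathbb L\otimes\mathbb R$, and his $a(g)$ is our $a(\operatorname{Td}(\bar T_X)g)$. With this dictionary (Sect) is exactly his relation.

He also closes his relations under smooth pull-back along $\varphi:\bar S\to\bar X$, giving $Y'=Y\times_XS$ the metric induced from $Y\times S$. That formula needs a correction: already for $\varphi=\mathrm{id}$ it changes the metric on $Y$. Let $\beta$ be $\operatorname{Td}(\bar T_X)^{-1}$ times the class $\widetilde{\operatorname{Td}}$ of $0\to T_{Y'}\to T_Y\oplus T_S\to T_X\to0$. The corrected pull-back is
$$[\bar Y;\bar{\mathbf L}]\mapsto[\bar Y';\bar{\mathbf L}]+a\big(f'_*(\beta\, e(\bar{\mathbf L}))\big),\qquad a(g)\mapsto a\big(\operatorname{Td}(\bar T_S)\,\varphi^*(\operatorname{Td}(\bar T_X)^{-1}g)\big).$$
It visibly preserves (Dim) and (FGL). It preserves (Sect) by the identity $\log\|s\|^2dd^c\beta=(\delta_{Z\times_XS}-c_1(\bar L))\beta$ and the additivity of Bott–Chern classes in a $3\times3$ diagram. Our group is therefore Rodriguez's, with this correction. The proofs below do not use this pull-back.

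**Lemma 1.** *The sequence $\tilde D_{\mathbb L}(X)\to\check\Omega_*(W/X)\to\Omega_*(W)\to0$ is exact.*

*Proof* (compare [R, §3.7]). Work modulo the image of $a$. Apply (Sect) to the fibres of $Y\times\mathbb P^1$ over $0$ and $\infty$. These fibres may carry different Kähler metrics, and metrics on the $L_j$ may be interpolated along $\mathbb P^1$. Hence the class of a cycle is independent of all metrics.

What remains is the presentation of $\Omega_*(W)$ in [LM, §2.4], except for (Dim) with $r=\dim S+1$. (A smooth image of a projective $Y$ is projective.) To derive that case, note that $[Y;\mathcal O,\mathbf L]=0$ by (Sect). So (FGL) replaces the $M_j$ by very ample bundles without lowering their number. Bertini's theorem and (Sect) then lower $r$ and $\dim S$ together until $S$ is empty. ∎

## 3. A splitting principle for torsors

Call a presheaf $J$ of $\Omega^*$-modules on varieties *admissible* if it satisfies the projective bundle formula. "Natural" means compatible with pull-backs and isometries. For graded $J$, the lemma holds in each degree.

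Parts (a) and (c) are modelled on the splitting principles of [Fr, EFW]. The device in (b) is familiar from [AI].

**Lemma 2.** *Let $J$ be admissible.*

*(a) A natural $J$-valued function of a tuple of hermitian bundles, or of a short exact sequence of such bundles, is independent of the metrics. It vanishes if it vanishes whenever the bundles are orthogonal sums of line bundles and the sequence is orthogonally split.*

*(b) A natural $J$-valued function of $n$ hermitian line bundles is a unique power series over $J(k)$ in their first Chern classes. A natural family of $J(X)$-torsors $\mathcal T(X,\bar L)$ has a natural section.*

*(c) Let $\mathcal T(X,\bar V)$ be a natural family of $J(X)$-torsors for bundles of rank $r$. Suppose that each complete flag $\Phi$ of $V$ naturally determines $t(\bar V,\Phi)\in\mathcal T(X,\bar V)$. Suppose also that, on an orthogonal sum of line bundles, all coordinate flags give the same element. Then there is a natural section $t(\bar V)$ equal to $t(\bar V,\Phi)$ for every $\Phi$.*

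*Proof.* (a) The restrictions $J(X\times\mathbb P^1)\to J(X)$ at $0$ and $\infty$ agree. Metrics can be interpolated along $\mathbb P^1$, and an exact sequence deforms over $\mathbb P^1$ to the split one. Finally, pull-back to a flag bundle is injective on $J$.

(b) Let $P_N=\mathbb P(\bar L\oplus\bar{\mathcal O}^{N+1})$, with the quotient metric on $\mathcal O(1)$. This bundle restricts to the Fubini–Study bundle on $X\times\mathbb P^N$, and to $\bar L$ on the section $\mathbb P(L)=X$. Since $c_1(L)$ is nilpotent, the restriction
$$J(P_N)=J(X)[x]/x^{N+1}(x-c_1(L))\longrightarrow J(X)[x]/x^{N+1}$$
becomes bijective in the limit over $N$. The transition maps are surjective, so the corresponding limits of torsors are nonempty and also in bijection.

Choose a compatible family in $\mathcal T(\mathbb P^N,\bar{\mathcal O}(1))$. Pull it back to $X\times\mathbb P^N$, extend it uniquely to the $P_N$, and restrict to $X$. This is a natural section. The same argument with fibre products of the $P_N$ shows that a natural function is determined by its values on the $(\mathbb P^N)^n$. There it is a unique power series.

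(c) Let $p:\mathrm{Fl}(V)\to X$ be the flag bundle, with universal flag $\Phi$ and Chern roots $x_i$. The monomials $x^\alpha$ with $\alpha_i\le r-i$ form a basis. So we can write uniquely
$$t(p^*\bar V,\Phi)=p^*t(\bar V)+\sum_{\alpha\ne0}x^\alpha h_\alpha(\bar V),\qquad h_\alpha(\bar V)\in J(X).$$
The terms are natural, and we must show that $h_\alpha=0$. By (a), assume $\bar V=\bigoplus\bar L_i$, and put $y_i=c_1(L_i)$.

The sum takes the same value at all permutations of $(y_1,\dots,y_r)$. Apply Vandermonde's determinant successively in $x_{r-1},\dots,x_1$. It follows that a power of $\prod_{i<j}(y_i-y_j)$, depending only on $r$, kills every $h_\alpha$.

Now replace $L_i$ by $L_i\boxtimes\mathcal O_i(1)$ on $X\times(\mathbb P^N)^r$ and let $N\to\infty$. On $J(X)[[z_1,\dots,z_r]]$, the operator $y_i-y_j$ is $z_i-z_j$ plus a nilpotent, so it is injective. Thus $h_\alpha=0$ there. Set $z=0$. ∎

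## 4. The homotopical model

### 4.1. Ring spectra

Let $\mathsf R$ be a $\mathbb Z$-graded $E_\infty$-ring in $SH(k)$. Write $\mathsf R(X)$ for its graded cohomology spectrum and $\mathsf R'(W)$ for its Borel–Moore homology spectrum. A *point* of a spectrum means a point of its infinite loop space.

**Cobordism.** Let $\mathsf M=(\Sigma^{2p,p}\mathrm{MGL})_p$. It is the Thom spectrum of the motivic J-homomorphism, graded by rank [BH, §16]. As such it is an $E_\infty$-ring, with Thom isomorphisms that are natural and symmetric monoidal in $v\in K(X)$. We use these facts.

* $\mathsf M(X)$ is connective for smooth $X$, and $\pi_0\mathsf M'(W)=\Omega_*(W)$ ([Le, Theorem 3.1], [Ho1]).
* Automorphisms of the trivial line bundle give $\psi:\mathcal O(Y)^\times\to\mathrm{MGL}^{1,1}(Y)$, a section of the map to $H^{1,1}(Y,\mathbb Z)=\mathcal O(Y)^\times$. For a finitely generated field $K/k$, the elements $\psi(K^\times)$ generate $\mathrm{MGL}^{2*-1,*}(K)$ over $\mathbb L$. In particular $\mathrm{MGL}^{1,1}(K)=K^\times$ [Le, §4].

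**Motivic cohomology.** Let $\mathsf H=(H\mathbb Q(p)[2p])_p$. It is the free $H\mathbb Q$-algebra on $H\mathbb Q(1)[2]$, placed in degree one, with the generator inverted. Its spaces of Thom classes are discrete, so its Thom isomorphisms are also natural and symmetric monoidal.

Orientable rational $E_\infty$-rings are uniquely $H\mathbb Q$-algebras [CD, §§14.2, 16.1], so we get $\mathsf H\to\mathsf M_{\mathbb Q}$. Choosing points that represent polynomial generators of $\mathbb L$ extends this to an $E_\infty$-map $\mathsf H\otimes\mathbb L\to\mathsf M_{\mathbb Q}$. This map is an equivalence [NSØ, §10].

**Deligne cohomology.** For smooth $U$, let $E_{\log}(U)$ be Burgos's algebra of logarithmic forms [Bu]. Take the conjugation-invariant part of
$$\big\{\alpha\in A^\bullet([0,1])\otimes E_{\log}(U):\ \alpha|_0\in(2\pi i)^pE_{\log,\mathbb R},\ \alpha|_1\in F^p\big\}[2p],\qquad p\in\mathbb Z.$$
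These complexes form a graded commutative dg algebra computing real Deligne–Beilinson cohomology. That theory satisfies Nisnevich descent, homotopy invariance and the projective bundle formula [HoS]. A periodic $E_\infty$-algebra deloops uniquely [Ho2, Proposition 3.2], so this algebra is represented by a graded $E_\infty$-ring $\mathsf D$; compare [BNT]. As above there is a map $\mathsf H\to\mathsf D$. We obtain
$$\mathrm{ch}:\mathsf M\to\mathsf N:=\mathsf D\otimes\mathbb L.$$

On a variety, the constant paths $(2\pi i)^p\alpha$ with $\alpha\in\mathcal Z^p$ form a subalgebra that surjects on $\pi_0\mathsf D(X)=\mathcal H(X)$. The $\pi_0$ of the fibre of this inclusion is $\tilde A^{p-1}$ [Bu, §2]. The identification integrates over $[0,1]$ and takes the $\mathbb R(p-1)$-valued part of type $(p-1,p-1)$, so it is $\mathcal Z$-linear. After rescaling it by a constant, we have naturally, as algebras under $\mathcal Z(X)$,
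$$\tau_{[0,1]}\mathsf D(X)\simeq C(X):=\big[\tilde A(X)\xrightarrow{dd^c}\mathcal Z(X)\big].$$
Here $\tilde A$ lies in homological degree one. By connectivity, $\mathrm{ch}$ induces an $E_\infty$-map $\mathsf M(X)\to C_{\mathbb L}(X)$. On $\pi_1$ it is $\rho$.

### 4.2. Homology

Let $\mathcal G(X)=\mathcal Z(X)^*$ and $\mathcal K(X)=\tilde A(X)^*$ be the algebraic duals. Put
$$C'(X)=\operatorname{Hom}_{\mathbb R}(C(X),\mathbb R[1])=\big[\mathcal G(X)\xrightarrow{dd^c}\mathcal K(X)\big].$$
This is a dg $C(X)$-module, covariant in $X$. By Poincaré duality the kernel of its differential is $\mathcal H(X)$.

Closed currents embed in $\mathcal K$. Also $\tilde D$ embeds in $\mathcal G$: a current killing all closed forms is $dd^c$-closed, so it lies in $\mathcal H$, and it vanishes by duality. We grade $\mathcal G$ and $\mathcal K$ like the currents they contain.

Push forward to $\operatorname{Spec}k$, project to the degree-one part of $C(k)$, and sum over the embeddings of $k$. This gives a trace $\tau_{\ge0}\mathsf D'(X)\to\mathbb R[1]$. By adjunction it defines a map of $\tau_{\ge0}\mathsf D(X)$-modules
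$$\tau_{\ge0}\mathsf D'(X)\to\tau_{\ge0}\operatorname{Hom}_{\mathbb R}(\tau_{\ge0}\mathsf D(X),\mathbb R[1])=C'(X).$$
These module maps commute with push-forward, because the traces do.

The fundamental class of $X$ goes to $\int_{X(\mathbb C)}$. Indeed, the Gysin maps on $\pi_0\mathsf D=\mathcal H$ are the usual ones, and $\pi_1\mathsf D(X)$ is free over $\pi_0\mathsf D(X)$ on the constant function $1\in\pi_1\mathsf D(k)$.

Define, using homotopy fibre products,
$$\hat\Omega^*(X)=\pi_0\big(\mathsf M(X)\times_{C_{\mathbb L}(X)}\mathcal Z_{\mathbb L}(X)\big),\qquad E_*(W/X)=\pi_0\big(\mathsf M'(W)\times_{C'_{\mathbb L}(X)}\mathcal K_{\mathbb L}(X)\big).$$
Write $\zeta$ and $\omega$ for the two projections. The first object is a commutative ring, contravariant in $X$. The second is a module over it, covariant in $W\to X$, with a projection formula. The long exact homotopy sequences give
$$\pi_1\mathsf M(X)\xrightarrow{\rho}\tilde A_{\mathbb L}(X)\xrightarrow{a}\hat\Omega^*(X)\to\Omega^*(X)\to0,\tag{1}$$
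$$\pi_1\mathsf M'(W)\xrightarrow{\rho'}\mathcal G_{\mathbb L}(X)\xrightarrow{a}E_*(W/X)\to\Omega_*(W)\to0.\tag{2}$$

### 4.3. Green structures

A *Green structure* on a point $x$ of $\mathsf N(X)$ is a homotopy class $\gamma$ of paths in $C_{\mathbb L}(X)$ from the image of $x$ to a closed form $\omega(\gamma)$. Green structures on $x$ form a torsor under $\tilde A_{\mathbb L}(X)$, with $\omega(\gamma+\eta)=\omega(\gamma)+dd^c\eta$.

Points of $\mathsf N'(X)$ have Green structures in the same way, forming torsors under $\mathcal G_{\mathbb L}(X)$. We use the same language for $\mathsf D$ and $\mathsf H$, without $\mathbb L$.

Green structures can be added, multiplied, transported along paths, and pulled back or pushed forward according to variance. The dg module structures give
$$(\gamma+\eta)\gamma'=\gamma\gamma'+\eta\,\omega(\gamma'),\qquad\gamma(\gamma'+\eta)=\gamma\gamma'+\omega(\gamma)\eta.\tag{3}$$
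An element of $\hat\Omega$ or $E$ is represented by a point $x$ of $\mathsf M$ or $\mathsf M'$ together with a Green structure on its image under $\mathrm{ch}$.

## 5. Chern classes and fundamental classes

### 5.1. The additive theory

Let $Y$ be a connected variety of dimension $d$. Its fundamental class $[Y]$ in $\mathsf H'(Y)$ has a unique Green structure $\gamma_Y$, because $\mathcal Z^{d+1}(Y)=0$. Let $c(L)$ be the first Chern class, viewed as a point of $\mathsf H(Y)$. It is an additive functor of $L$, since $\mathbb Z(1)[2]=\mathbb G_m[1]$.

Let $B=\sum n_jB_j$ be an effective divisor with smooth components $i_j:B_j\to Y$. Let $s$ be the canonical section of $L=\mathcal O(B)$. It lifts $c(L)[Y]$ to $\mathsf H'_{d-1}(|B|)$. That spectrum is discrete: it is the group of rational $(d-1)$-cycles on $|B|$. So there is a canonical path
$$\sigma_B:c(L)[Y]\simeq\sum n_ji_{j*}[B_j].$$
By discreteness, these paths are additive in $B$ and compatible with the projection formula for finite surjective maps.

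**Proposition 3.** *There are natural Green structures $\gamma(\bar L)$ on $c(L)$, with curvature $c_1(\bar L)$, such that*
$$\gamma(\bar L\otimes\bar M)=\gamma(\bar L)+\gamma(\bar M),\qquad\gamma(L,e^{-\phi}h)=\gamma(L,h)+\phi.$$
*If $s$ is transverse to zero, with zero scheme $i:Z\to Y$, then under $\sigma_Z$*
$$\gamma(\bar L)\gamma_Y=i_*\gamma_Z-\log\|s\|^2.\tag{4}$$

*Proof.* Green structures with curvature $c_1(\bar L)$ form a natural $\mathcal H^0$-torsor. Choose a natural section by Lemma 2(b), and subtract a constant so that $\gamma(\bar{\mathcal O})=0$. The defect in the first identity is a constant by Lemma 2(b), and it vanishes on trivial bundles. The defect in the second is independent of both metrics by Lemma 2(a), so it vanishes too.

For $B$ as above, define $\kappa(Y,B)\in\mathcal G(Y)$ by
$$\gamma(\bar L)\gamma_Y=\sum n_ji_{j*}\gamma_{B_j}-\log\|s\|^2+\kappa(Y,B).$$
Take curvatures. The Poincaré–Lelong formula gives $dd^c\kappa=0$. Hence $\kappa$ lies in $\mathcal H^0(Y)=\mathcal H^0(\operatorname{Spec}k')$, where $k'=\mathcal O(Y)$. By the two identities, $\kappa$ is independent of the metric and additive in $B$. This settles $d=0$, so assume $d>0$.

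Let $f:Y\to\mathbb P^d_{k'}$ be a finite surjective $k'$-morphism with $B=f^*B_0$, where $B_0=\{x_0=0\}$. Use the pulled-back metric and push the defining equation forward. Every term becomes $\deg f$ times the corresponding term on $\mathbb P^d_{k'}$, since Green structures in top dimension are unique. Therefore
$$\kappa(Y,B)=\kappa(\mathbb P^d_{k'},B_0).$$
For the map that squares the coordinates of $\mathbb P^d_{k'}$, this reads $2\kappa(\mathbb P^d_{k'},B_0)=\kappa(\mathbb P^d_{k'},B_0)$. So this constant is zero.

Every very ample $B$ has the form $f^*B_0$, so $\kappa(Y,B)=0$ for such $B$. Finally choose a smooth very ample $Z'$ with $Z+Z'$ very ample. Additivity gives $\kappa(Y,Z)=0$. ∎

A unit $c\in k'^\times$ is an isometry $(\mathcal O,|c|^2|\cdot|^2)\to\bar{\mathcal O}$. The loop it defines therefore carries the Green structure $-\log|c|^2$ to $0$. On $\operatorname{Spec}k'$ only $\mathbb L_0$ contributes in this degree. This confirms our normalization:
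$$\rho(\psi(c))=\pm\log|c|^2.\tag{5}$$

### 5.2. The Todd class

The ring $\mathsf N$ receives Thom isomorphisms from both $\mathsf M$ and $\mathsf H$. Their ratio is an invertible point $\mathrm{td}(v)$ of $\mathsf N(X)$, natural and symmetric monoidal in $v\in K(X)$. We take the ratio for which the fundamental class $[Y]_M$ and the Chern class $c_M(L)$ of $\mathsf M$ satisfy
$$\mathrm{ch}[Y]_M\simeq\mathrm{td}(T_Y)[Y],\qquad\mathrm{ch}\,c_M(L)\simeq\mathrm{td}(L)^{-1}c(L).\tag{6}$$
On $\pi_0$, the class $\mathrm{ch}\,c_M(L)$ is a power series in $c(L)$ which is a strict isomorphism from the additive law to $F$. It is therefore $e(c(L))$. Hence the cohomology class of $\mathrm{td}(V)$ is $\operatorname{Td}(V)$.

**Proposition 4.** *There are natural Green structures $\tau(\bar V)$ on $\mathrm{td}(V)$, with curvature $\operatorname{Td}(\bar V)$, such that for every exact sequence $\mathcal E$*
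$$\tau(\bar V)=\tau(\bar V')\tau(\bar V'')+\widetilde{\operatorname{Td}}(\mathcal E).\tag{7}$$

*Proof.* Green structures with this curvature form a natural $\mathcal H_{\mathbb L}$-torsor. For line bundles choose a natural section by Lemma 2(b).

Given a complete flag $(V_j)$ of $\bar V$, consider the sequences $\mathcal E_j:0\to\bar V_{j-1}\to\bar V_j\to\bar L_j\to0$ with the induced metrics. Assign to the flag the Green structure
$$\prod_j\tau(\bar L_j)+\sum_j\widetilde{\operatorname{Td}}(\mathcal E_j)\prod_{l>j}\operatorname{Td}(\bar L_l).$$
For a coordinate flag of an orthogonal sum, the second term vanishes. The first is independent of the order because $\mathrm{td}$ is symmetric monoidal. Lemma 2(c) now defines $\tau(\bar V)$.

The defect in (7) is a natural $\mathcal H_{\mathbb L}$-valued function of $\mathcal E$. It vanishes by Lemma 2(a). ∎

Using (6), define
$$\hat c_1(\bar L)=\big(c_M(L),\ \tau(\bar L)^{-1}\gamma(\bar L)\big)\in\hat\Omega^1(Y),\qquad\langle\bar Y\rangle=\big([Y]_M,\ \tau(\bar T_Y)\gamma_Y\big)\in E_d(Y/Y).$$
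Their curvatures are $e(c_1(\bar L))$ and $\operatorname{Td}(\bar T_Y)$.

### 5.3. The relations

**Proposition 5.** *In the situation of (Sect), $\ \hat c_1(\bar L)\langle\bar Y\rangle=i_*\langle\bar Z\rangle+a(g_s)$.*

*Proof.* Fundamental classes and Euler classes exist already for the sphere spectrum, twisted by virtual bundles. There is a homotopy with supports in $Z$ between the Euler class of $L$ times the fundamental class of $Y$, and the fundamental class of $Z$ [DJK, §§3.2–3.3]. Both are twisted by $T_Y-L$, whose restriction to $Z$ is identified with $T_Z$ through $\mathcal E$. Fix one such homotopy.

The Thom isomorphism of $\mathsf M$ turns it into a path $\sigma_M:c_M(L)[Y]_M\simeq i_*[Z]_M$. The Thom isomorphism of $\mathsf H$ turns it into $\sigma_Z$, by discreteness. So, by the definition of $\mathrm{td}$, the path $\mathrm{ch}(\sigma_M)$ is $\mathrm{td}(T_Y-L)\,\sigma_Z$ followed by the projection formula
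$$\mathrm{td}(T_Y-L)\,i_*[Z]\simeq i_*(\mathrm{td}(T_Z)[Z]).$$

Put $t=\tau(\bar T_Y)\tau(\bar L)^{-1}$. By (7) and (3),
$$i^*t=\tau(\bar T_Z)+\operatorname{Td}(\bar L)^{-1}\widetilde{\operatorname{Td}}(\mathcal E).$$
By (4) and (3), transport along $\mathrm{ch}(\sigma_M)$ sends the Green structure $t\,\gamma(\bar L)\gamma_Y$ to
$$i_*(i^*t\cdot\gamma_Z)-\omega(t)\log\|s\|^2=i_*(\tau(\bar T_Z)\gamma_Z)+g_s.\qquad∎$$

By (1), we have
$$\hat\Omega^p(S)=0\quad\text{for }p>\dim S+1.\tag{8}$$
In particular the classes $\hat c_1(\bar L)$ are nilpotent.

**Proposition 6.** *There is a graded ring homomorphism $\mathbb L\to\hat\Omega^*(k)$ splitting $\zeta$ for which $\hat c_1(\bar L\otimes\bar M)=F(\hat c_1(\bar L),\hat c_1(\bar M))$. The maps $a$ are $\mathbb L$-linear.*

*Proof.* Let $J=\ker\zeta\cap\ker\omega=\mathcal H_{\mathbb L}/\operatorname{im}\rho$. It is admissible, being the cokernel of a map between admissible presheaves. Here $\Omega^*$ acts on $\mathcal H_{\mathbb L}$ through $\mathrm{ch}$.

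Lift the coefficients of $F$ homogeneously to $\hat\Omega^*(k)$, obtaining a series $F_0$. The difference $\hat c_1(\bar L\otimes\bar M)-F_0(\hat c_1(\bar L),\hat c_1(\bar M))$ lies in $J$. By Lemma 2(b) it is a power series over $J(k)$. Adding this series to $F_0$ gives a lift $\hat F$ of $F$ for which the tensor product formula holds.

Suppose that a power series over $\hat\Omega^*(k)$ vanishes on all tuples of classes $\hat c_1(\bar L_j)$. Applying $\zeta$ shows that its coefficients lie in $\ker\zeta=J(k)$. By Lemma 2(b) they vanish.

It follows that $\hat F$ is associative and commutative. It is also unital, since $\hat c_1(\bar{\mathcal O})=0$ by Proposition 5 on $\operatorname{Spec}k$. Take the homomorphism classifying $\hat F$. It splits $\zeta$, so the image of $\lambda\in\mathbb L$ has curvature $\lambda$. Linearity of $a$ follows from (3). ∎

## 6. The comparison theorem

Let $\check\Omega^+(W/X)$ be defined as in §2, with $\mathcal G_{\mathbb L}(X)$ in place of $\tilde D_{\mathbb L}(X)$. The relations are unchanged, so it contains $\check\Omega(W/X)$, and Lemma 1 holds for it.

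Propositions 5 and 6, together with (8), show that
$$[f:\bar Y\to W;\bar L_1,\dots,\bar L_r]\mapsto f_*\big(\hat c_1(\bar L_1)\cdots\hat c_1(\bar L_r)\langle\bar Y\rangle\big),\qquad a(g)\mapsto a(g)$$
defines an $\mathbb L$-linear map $\theta_W:\check\Omega^+(W/X)\to E(W/X)$. It commutes with push-forwards and with $\zeta$.

**Theorem 7.** *The map $\theta_W$ is an isomorphism for every projective $W$ over $X$.*

*Proof.* We omit $X$ from the notation. By Lemma 1 and (2), $\theta_W$ is surjective and
$$\ker\theta_W=a\rho'(\pi_1\mathsf M'(W)).$$
This vanishes for $W=\emptyset$. Assume the theorem in dimensions less than $d$.

*Step 1. If $q:Y\to X$ is a connected variety of dimension $m\le d$, then $\theta_Y$ is injective in degree $m-1$.*

We have $\pi_1\mathsf M'_{m-1}(Y)=\mathrm{MGL}^{1,1}(Y)$. Let $u$ be an element, and let $c\in\mathcal O(Y)^\times$ be its image in motivic cohomology. Then $u-\psi(c)$ vanishes at the generic point. By localization it comes from $\pi_1\mathsf M'(W')$ for a proper closed subset $W'\subset Y$. By induction, $a\rho'(u-\psi(c))$ vanishes already in $\check\Omega^+(W')$.

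By (5) and (6),
$$\rho'(\psi(c))=\pm q_*\big(\operatorname{Td}(\bar T_Y)\log|c|^2\big).$$
Comparing (Sect) for the sections $1$ and $c$ of $\bar{\mathcal O}_Y$ shows that $a$ kills this current. Hence $a\rho'(u)=0$.

*Step 2. If $\dim W=d$, then $\theta_W$ is injective in all degrees.*

Let $E^{(1)}(W)=\operatorname{colim}E(W')$, over the nowhere dense closed subsets $W'\subset W$. The cofibre of the map of spectra underlying $E(W')\to E(W)$ is $\mathsf M'(W\smallsetminus W')$. We therefore have an exact sequence of $\mathbb L$-modules
$$\bigoplus_{\eta}\mathrm{MGL}^{2*-1,*}(k(\eta))\xrightarrow{\partial}E^{(1)}(W)\to E(W),$$
where $\eta$ runs over the generic points of $W$.

By induction, the inverses of the $\theta_{W'}$ define an $\mathbb L$-linear map $\iota:E^{(1)}(W)\to\check\Omega^+(W)$. Its image contains the image of $a$, and $\theta_W\iota$ is the natural map. Hence $\ker\theta_W=\operatorname{im}(\iota\partial)$.

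By $\mathbb L$-linearity, it suffices to prove $\iota\partial\psi(\phi)=0$ for $\phi\in k(\eta)^\times$. Let $Y\to W$ be a resolution of the component with generic point $\eta$. By naturality of localization, this element is the push-forward of the corresponding element for $Y$. The latter lies in $\ker\theta_Y$ and has degree $\dim Y-1$. It vanishes by Step 1. ∎

**Proof of Theorem A.** Take $W=X$. By Theorem 7 and (2), the kernel of $a$ is $\operatorname{im}\rho'$. By Poincaré duality and (6), this is $\operatorname{Td}(T_X)\operatorname{im}\rho$. The remaining exactness is Lemma 1.

For $X=\operatorname{Spec}k$, the image of $\rho$ is $\mathbb L\otimes\log|k^\times|^2$, by §4.1 and (5). The $\mathbb L$-algebra structure splits $\zeta$. The kernel of $\zeta$ has square zero by (3). ∎

**Proof of Theorem B.** Parts 1 and 2 follow from §4.2 and Proposition 6.

Identify $\check\Omega^+(X/X)$ with $E(X/X)$ by $\theta$. We claim that $\check\Omega(X)$ consists exactly of the classes whose curvature is a closed current. Write such a class as $x+a(\Phi)$, with $x\in\check\Omega(X)$ and $\Phi\in\mathcal G_{\mathbb L}$. Then $dd^c\Phi$ is a closed current with zero cohomology class. So it equals $dd^cg$ for a current $g$, and $\Phi-g\in\mathcal H_{\mathbb L}$. This proves the claim.

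Curvature is multiplicative, so $\check\Omega(X)$ is an $\hat\Omega^*(X)$-submodule. The projection formula holds in $E$. Together with the definition of $\theta$, it shows that $\hat c_1(\bar L)$ acts as the Chern operator. This proves part 3.

The map $u\mapsto u\cdot[\bar X]$ induces the identity on $\Omega(X)$. On the kernels of $\zeta$ it induces the injection
$$\operatorname{Td}(\bar T_X):\ \tilde A_{\mathbb L}/\operatorname{im}\rho\longrightarrow\tilde D_{\mathbb L}/\operatorname{Td}(T_X)\operatorname{im}\rho.$$
Hence it is injective, and $(u,g)\mapsto u\cdot[\bar X]+a(\operatorname{Td}(\bar T_X)g)$ identifies a pushout:
$$\hat\Omega^*(X)\oplus_{\tilde A_{\mathbb L}(X)}\tilde D_{\mathbb L}(X)\cong\check\Omega_*(X).\tag{9}$$
Such a class has smooth curvature exactly when $dd^cg$ is smooth, that is, when $g\in\tilde A_{\mathbb L}$. This proves part 4. ∎

## 7. Proof of Theorem C

### Chow groups

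Let $\check{\mathrm{CH}}(W/X)$ be the group of pairs $(z,g)$, with $z$ a cycle on $W$ and $g\in\tilde D(X)$, modulo the pairs $(\operatorname{div}\phi,-q_*\log|\phi|^2)$. Here $\phi$ runs over nonzero rational functions on integral closed subschemes of $W$. The norm formula gives push-forwards, as in [GS1, §3.6].

Put $Q(W)=\check\Omega(W/X)\otimes_{\mathbb L}\mathbb Z_a$. Here $\operatorname{Td}=1$ and $g_s=-\log\|s\|^2$. The three relations hold for the Chern operators on weak Chow groups [R, §2.1]. We therefore get natural maps $\lambda_W:Q(W)\to\check{\mathrm{CH}}(W/X)$.

By Lemma 1 and $\Omega_*\otimes\mathbb Z_a=\mathrm{CH}_*$ [LM], the sequence $\tilde D(X)\to Q(W)\to\mathrm{CH}(W)\to0$ is exact. If $\dim W\le n$, the group $\check{\mathrm{CH}}_n(W/X)$ has no relations, so $\lambda_W$ is bijective in degree $n$. Using these inverses for closed $W\subset X$ of dimension at most $n$, we obtain a surjection $\mu$ from the group of pairs $(z,g)$ of degree $n$ onto $Q_n(X)$. The composite $\lambda_X\mu$ is the quotient map.

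It remains to show that $\mu$ kills the relations. Let $\phi$ be a rational function on an integral closed subscheme $V$ of dimension $n+1$. Choose a resolution $Y\to V$ on which $\operatorname{div}\phi=\sum n_jB_j$ has smooth components. Apply (FGL) and (Sect) to the isomorphism $\bigotimes\mathcal O(B_j)^{n_j}\cong\mathcal O$ defined by $\phi$. This gives
$$\sum n_j[\bar B_j]=a(\log|\phi|^2)\quad\text{in }Q_n(X).$$
The left side is $\mu(\operatorname{div}_V\phi,0)$. So $\mu$ kills the relations, and $\lambda_X$ is an isomorphism.

### K-theory

Put $R(X)=\hat\Omega^*(X)\otimes_{\mathbb L}\mathbb Z_m$. Under this specialization $e(u)=1-e^{-u}$.

The module $\Omega^*(X)=\mathrm{MGL}^{2*,*}(X)$ is a graded $MU_*MU$-comodule. Landweber exactness of the multiplicative law gives $\operatorname{Tor}_1^{\mathbb L}(\Omega^*(X),\mathbb Z_m)=0$ [NSØ]. Moreover $\mathrm{MGL}^{2*-j,*}(X)\otimes_{\mathbb L}\mathbb Z_m\cong K_j(X)$ [PPR2]. Tensoring (1) therefore gives an exact sequence
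$$K_1(X)\xrightarrow{\rho_K}\tilde A(X)\to R(X)\to K_0(X)\to0.\tag{10}$$

Ring maps out of MGL are determined by orientations [PPR1]. So the specialization of $\mathrm{ch}$ is the usual Chern character, and $\rho_K$ is Beilinson's regulator.

The Gillet–Soulé ring fits in a sequence of the same form as (10). Its first map is also Beilinson's regulator, up to normalizing constants [GS2, §§6–7; BW]. To compare constants, evaluate on $K_1(\mathbb P^n)=k^\times\otimes K_0(\mathbb P^n)$. Both maps send $c\otimes x$ to $\pm\log|c|^2\operatorname{ch}(x)$; for $\rho_K$ this is (5). The two maps thus agree up to sign.

We now construct $\chi:\hat K_0(X)\to R(X)$. The elements of $R(X)$ with class $[V]$ and curvature $\operatorname{ch}(\bar V)$ form a natural torsor under the admissible presheaf $\mathcal H/\operatorname{im}\rho_K$. For a line bundle put
$$\chi(\bar L)=1-\hat c_1(\bar L^\vee).$$
The formal group law gives $\chi(\bar L\otimes\bar M)=\chi(\bar L)\chi(\bar M)$.

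To a complete flag assign $\sum_j\chi(\bar L_j)+\sum_ja(\widetilde{\operatorname{ch}}(\mathcal E_j))$, with the convention $dd^c\widetilde{\operatorname{ch}}(\mathcal E)=\operatorname{ch}\bar V-\operatorname{ch}\bar V'-\operatorname{ch}\bar V''$. Lemma 2(c) defines a natural element $\chi(\bar V)$. Lemma 2(a) gives
$$\chi(\bar V)=\chi(\bar V')+\chi(\bar V'')+a(\widetilde{\operatorname{ch}}(\mathcal E)),\qquad\chi(\bar V_1\otimes\bar V_2)=\chi(\bar V_1)\chi(\bar V_2).$$
Set $\chi(a(\eta))=a(\eta)$. The first identity is the defining relation of $\hat K_0$. The second, together with (3), shows that $\chi$ is a ring homomorphism. It is bijective by (10) and the five lemma.

Finally, $\check K_0(X)=\hat K_0(X)\oplus_{\tilde A(X)}\tilde D(X)$ by definition. Tensoring (9) with $\mathbb Z_m$ gives $\check\Omega_*(X)\otimes_{\mathbb L}\mathbb Z_m\cong\check K_0(X)$. ∎
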